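\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Iso}
\DeclareMathOperator{\Met}{Met}

\begin{document}

\title[Point selections in Riemannian manifolds]{Point selections from Jordan domains\\ in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the dimensions $n$ in which a point can be chosen inside every topological ball of a Riemannian $n$-manifold, continuously and equivariantly under isometries. For $n\leq 3$ this is always possible, with prescribed values on a closed set. For $n\geq 4$ it is already prevented by a single reflection of $\R^n$, and for $n\geq 6$ there is no continuous choice even without equivariance. We also show that smooth $k$-disks in $\R^n$ admit an equivariant selection only if $k\leq 3$ or $k=n=4$, and that a question of Asimov and Calabi on centers of Riemannian $n$-balls has an affirmative answer precisely when $n\leq 3$.
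\end{abstract}

\maketitle

\section{Introduction}

In which dimensions can one pick a point inside every topological ball, so that the point moves continuously with the ball and respects its symmetries? In the plane this problem goes back to Calabi. Belegradek and Ghomi solved it first for $\C^1$ disks of dimension at most $3$ \cite{BG1}, and then for all Jordan domains in Riemannian surfaces \cite{BG2}. Here we show that their second result persists in dimension $3$, and fails in every higher dimension.

Throughout, $M$ is a connected Riemannian $n$-manifold without boundary, not necessarily complete, and $G$ is a closed subgroup of its isometry group $\Isom(M)$. Let $B^n\subset\R^n$ be the closed unit ball about the origin $o$. A \emph{Jordan domain} $D\subset M$ is the image of a topological embedding $B^n\to M$, which is called a parametrization of $D$. Its boundary may be wild. As in \cite{BG2}, the set $\D(M)$ of these domains carries the metric
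$$
d(D_1,D_2):=\inf_{f_1,f_2}\;\sup_{x\in B^n}\dist\big(f_1(x),f_2(x)\big),
$$
where $f_i$ ranges over the parametrizations of $D_i$. By a \emph{center} on $A\subset\D(M)$ we mean a continuous map $c\colon A\to M$ with $c(D)\in\inte(D)$. It is \emph{$G$-equivariant} when $A$ is $G$-invariant and $c(\rho(D))=\rho(c(D))$ for all $\rho\in G$. We prove:

\begin{thm}\label{thm:main}
If $n\leq 3$, then every $G$-equivariant center on a closed $G$-invariant subset of $\D(M)$, possibly empty, extends to a $G$-equivariant center on $\D(M)$.
\end{thm}

The case $n=2$ is the main theorem of \cite{BG2}, where the proof rests on the Riemann mapping theorem. We rely instead on the fact that intersections of domains are aspherical, as described in Sections \ref{sec:general} and \ref{sec:equiv}. Thus the centroid of convex bodies in $\R^3$, for instance, extends equivariantly to all topological balls. The bound on $n$ is sharp:

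\begin{thm}\label{thm:reflection}
Suppose that $G$ contains an isometry, other than the identity, whose fixed point set has a component of dimension at least $3$. Then $\D(M)$ admits no $G$-equivariant center. In particular, for $n\geq 4$, no center on $\D(\R^n)$ is equivariant under the reflection in a hyperplane.
\end{thm}

Two dimensions higher, continuity alone is too much to ask:

\begin{thm}\label{thm:none}
If $n\geq 6$, then $\D(M)$ admits no center.
\end{thm}

These results are proved in Sections \ref{sec:reflection} and \ref{sec:none}, and have no counterpart for $\C^1$ domains in $\R^4$ or for $\C^1$ domains without symmetry. Indeed, by \cite[Thm. 1.1]{BG1}, there is a $G$-equivariant center on the space of those compact connected $\C^1$ submanifolds $D\subset M$ in which the fixed point set of the stabilizer of $D$ is contractible. Belegradek and Ghomi asked whether this remains true in the $\C^0$ category \cite[Question 1.8]{BG1}. Theorem \ref{thm:none} shows that it does not, even for trivial $G$. We have not been able to decide whether $\D(\R^4)$ and $\D(\R^5)$ admit centers when no equivariance is required.

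In Section \ref{sec:smooth} we turn to the space $\D^k_{\C^1}(\R^n)$ of $\C^1$ embedded $k$-disks in $\R^n$, with the $\C^1$-topology, where centers are to lie in the relative interior. The only obstruction to equivariance found in \cite{BG1} comes from group actions on disks without fixed points. It requires $k\geq 6$ and an ambient space of large dimension. We settle all remaining cases:

\begin{thm}\label{thm:smooth}
For $1\leq k\leq n$, the space $\D^k_{\C^1}(\R^n)$ admits an $\Isom(\R^n)$-equivariant center if and only if $k\leq 3$ or $k=n=4$.
\end{thm}

The ``if'' part is due to Belegradek and Ghomi \cite[Cors. 1.3, 1.5]{BG1}. Our examples also resolve an intrinsic problem, which Asimov discussed with Calabi around 1977. It is recorded in the introduction of \cite{BG2}, together with the necessary condition $n\leq 5$. Let $\Met(B^n)$ be the space of smooth Riemannian metrics on $B^n$, with the $\C^\infty$-topology.

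\begin{thm}\label{thm:met}
There exists a continuous map $c\colon\Met(B^n)\to B^n$ such that $c(g)$ is fixed by all isometries of $g$ if and only if $n\leq 3$. In that case one may arrange that $c(g)\in\inte(B^n)$, and $c(f^*g)=f^{-1}(c(g))$ for all diffeomorphisms $f$ of $B^n$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:none} belong to the theory of continuous selections over infinite dimensional spaces. Uspenskij \cite{uspenskij} showed, by mapping the nerve of a cover, that a multivalued map with open graph and nonempty contractible values has a selection when it is defined on a paracompact $C$-space, e.g., a finite dimensional metric space, and that this property characterizes $C$-spaces. We follow his approach, with asphericity in place of the restriction on the base. Asphericity plays a similar role in the work of Kozlowski and Walsh on cell-like maps of $3$-manifolds \cite{KW}, and in that of Brodsky, Chigogidze, and Shchepin \cite{BCS}, who construct local sections of maps with $2$- or $3$-manifold fibers over compact ANRs. Theorem \ref{thm:none} depends on the cell-like maps which raise dimension, discovered by Dranishnikov \cite{dranishnikov} and improved by Dydak and Walsh \cite{DW}. Cones over such maps were used for another purpose by Dranishnikov, Ferry, and Weinberger \cite{DFW}.

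\section{General Centers}\label{sec:general}

We begin with a selection theorem which involves no group. Let $X$ be a metrizable space, and $N$ be a Riemannian manifold without boundary, whose components may have different dimensions. A \emph{family of cells} in $N$ over $X$ is an open set $\U\subset X\times N$ such that each fiber $U_x:=\{p\mid (x,p)\in\U\}$ is homeomorphic to some $\R^j$, $j\geq 0$. A \emph{selection} on $A\subset X$ is a continuous map $c\colon A\to N$ with $c(x)\in U_x$. Centers are the selections of
$$
\E(M):=\big\{(D,p)\in\D(M)\times M\mid p\in\inte(D)\big\}.
$$

\begin{lem}\label{lem:open}
$\E(M)$ is a family of cells over $\D(M)$.
\end{lem}
\begin{proof}
The fibers are cells by invariance of domain. Let $(D_i,p_i)\to(D,p)$, where $p\in\inte(D)$. Choose parametrizations $f_i$ of $D_i$ which converge uniformly to a parametrization $f$ of $D$. Let $B'\subset\inte(B^n)$ be a closed ball about $f^{-1}(p)$ so small that $f(B')$ lies in a chart. Then $f|_{B'}$ has degree $\pm1$ at $p$, and so $f_i|_{B'}$ has degree $\pm1$ at $p_i$ for large $i$. Hence $p_i\in f_i(B')\subset\inte(D_i)$.
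\end{proof}

Call $N$ \emph{admissible} if its components have dimension at most $3$, and none of them is homeomorphic to $\S^3$. The goal of this section is:

\begin{prop}\label{prop:selection}
Let $\U$ be a family of cells in an admissible manifold $N$ over a metrizable space $X$. Then every selection on a closed subset of $X$ extends to a selection on $X$.
\end{prop}

For nonempty $O\subset X$ set
$$
W(O):=\inte\Big(\bigcap_{x\in O}U_x\Big).
$$
Then $W(O)\subset W(O')$ whenever $O'\subset O$. Furthermore, since $\U$ is open, every compact subset of $U_x$ lies in $W(O)$ for some neighborhood $O$ of $x$. The dimension enters through the next fact.

\begin{lem}\label{lem:aspherical}
If $W$ is a component of $W(O)$, then $\pi_j(W)=0$ for all $j\geq 2$.
\end{lem}
\begin{proof}
The set $W$ is open in $U_x$ for each $x\in O$. In particular these cells lie in one component $N_0$ of $N$. Open subsets of $\R^2$ are aspherical, so we may assume that $\dim(N_0)=3$. Suppose that $\pi_2(W)\neq0$. By the sphere theorem \cite[Thm. 4.3]{hempel}, $W$ contains a tame sphere $\Sigma$ which is not null-homotopic in $W$. By the Schoenflies theorem, $\Sigma$ bounds a closed ball $B_x\subset U_x$ for each $x\in O$. The interior of $B_x$ is a component of $N_0\setminus\Sigma$. If $B_x\neq B_{x'}$, then $N_0=B_x\cup B_{x'}$ is a $3$-sphere, which is excluded. So all $B_x$ coincide, and this ball lies in $W$, a contradiction. Hence the universal cover of $W$ is a noncompact simply connected $3$-manifold with $\pi_2=0$, which is contractible by the Hurewicz theorem.
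\end{proof}

\begin{lem}\label{lem:absolute}
Under the hypotheses of Proposition \ref{prop:selection}, there exists a selection on $X$.
\end{lem}
\begin{proof}
By a \emph{marked cover} we mean a locally finite cover $\mathcal P$ of $X$ by nonempty open sets, with a closed topological ball $K(P)\subset W(\overline P)$ assigned to each $P\in\mathcal P$. Marked covers exist since $X$ is paracompact. We claim that for every marked cover $\mathcal P$ there is another one, $\mathcal P'$, such that
\begin{equation}\label{eq:nested}
K(P)\subset K(P')\quad\text{whenever $P\in\mathcal P$ and $P'\in\mathcal P'$ intersect.}
\end{equation}
Indeed, each $x\in X$ lies in $\overline P$ for only finitely many $P$, and the corresponding balls $K(P)$ lie in the cell $U_x$. So they lie in a single closed ball $K_x\subset U_x$. Choose an open neighborhood $O_x$ of $x$ which misses all other members of $\mathcal P$, and satisfies $K_x\subset W(\overline{O_x})$. A locally finite refinement of $\{O_x\}$, marked by the balls $K_x$, satisfies \eqref{eq:nested}.

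Applying the claim twice, we obtain marked covers $\mathcal P^0$, $\mathcal P^1$, $\mathcal P^2$ with each consecutive pair satisfying \eqref{eq:nested}. The nonempty sets $O_v=P^0_v\cap P^1_v\cap P^2_v$, where $P_v^i\in\mathcal P^i$, form a locally finite open cover of $X$. Let $\mathcal N$ be its nerve, and $O_\sigma:=\bigcap_{v\in\sigma}O_v$ for each simplex $\sigma$ of $\mathcal N$. We construct $f\colon\mathcal N\to N$, by induction over the skeleta, so that
$$
f(\sigma)\subset W(O_\sigma).
$$
Send each vertex $v$ into $K(P_v^0)$. By \eqref{eq:nested}, the end points of an edge $vw$ then map into $K(P^1_v)$, and we map the edge into that ball. Consequently the boundary of a triangle $uvw$ maps into $K(P^1_u)\cup K(P^1_v)\cup K(P^1_w)$. This union lies in $K(P^2_u)$, again by \eqref{eq:nested}, and we map the triangle into that ball. The required inclusion holds so far, because $K(P^i_v)\subset W(O_\sigma)$ for $v\in\sigma$. If $\dim(\sigma)\geq3$, then $f(\partial\sigma)$ is a connected subset of $W(O_\sigma)$ by induction. So $f$ extends over $\sigma$ within $W(O_\sigma)$ by Lemma \ref{lem:aspherical}.

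Finally let $\kappa\colon X\to\mathcal N$ be given by a partition of unity subordinate to $\{O_v\}$. Then $\kappa(x)$ lies in the simplex $\sigma=\{v\mid x\in O_v\}$. Hence $f(\kappa(x))\in W(O_\sigma)\subset U_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:selection}]
Let $c$ be a selection on a closed set $A\neq\emptyset$. Since $N$ is an ANR and $\U$ is open, $c$ extends to a selection on a closed neighborhood $F$ of $A$. A partition of unity yields a continuous function $r$ on $F\setminus A$, with $0<r(x)\leq\dist(x,A)$, so small that the open ball $U'_x$ of radius $r(x)$ about $c(x)$ is a normal ball contained in $U_x$. For $x\notin F$ set $U'_x:=U_x$. Since $F$ is closed, the sets $U_x'$ form a family of cells over $X\setminus A$. By Lemma \ref{lem:absolute} this family has a selection $c'$. We have $\dist(c'(x),c(x))\leq\dist(x,A)$ on $F\setminus A$. So $c'$ and $c|_A$ together form a selection of $\U$ on $X$.
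\end{proof}

\section{Equivariant Centers}\label{sec:equiv}

Here we prove Theorem \ref{thm:main}. As in \cite{BG1,BG2}, we treat the most symmetric domains first, and pass to the others by means of slices. We write $X^H$ for the fixed point set of a group $H$ acting on $X$.

\begin{lem}\label{lem:fixed}
If a compact Lie group $H$ acts smoothly on a manifold $U$ homeomorphic to $\R^j$, $j\leq3$, then $U^H$ is homeomorphic to a Euclidean space.
\end{lem}
\begin{proof}
For $j\leq1$ this is elementary, and for $j=2$ the action is conjugate to a linear one by the uniformization theorem. Let $j=3$, and assume that the action is effective. If $\dim(H)>0$, let $H'$ be the identity component of $H$. Otherwise let $H'$ be the subgroup which preserves orientation. The action of $H'$ is topologically conjugate to a linear one, by Montgomery and Zippin \cite[p. 260]{MZ} in the first case, and by Meeks and Yau \cite{MY} together with Kwasik and Schultz \cite{KS} in the second. So if $H'$ is nontrivial, then $U^{H'}$ is a point or a line. Since $H$ acts on it, we are reduced to $j\leq 1$. If $H'$ is trivial and $H$ is not, then $H$ has order $2$. By Smith theory \cite[Chap. III]{bredon}, $U^H$ is then a nonempty mod $2$ acyclic manifold of dimension at most $2$, i.e., a point, a line, or a plane.
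\end{proof}

Now let a Lie group $G$ act on $X$ and $N$, and let $\U$ be an invariant family of cells. We say that an invariant set $Y\subset X$ is \emph{$G$-soft} if every equivariant selection on a relatively closed invariant subset of $Y$ extends to an equivariant selection on $Y$. This is a local property, by a standard argument, cf. \cite{dold}:

\begin{lem}\label{lem:glue}
If $X/G$ is metrizable and $X$ is covered by $G$-soft open sets, then $X$ is $G$-soft.
\end{lem}
\begin{proof}
Closed invariant subsets of $G$-soft sets are $G$-soft. So, since $X/G$ is paracompact, $X$ has a locally finite cover by closed $G$-soft sets $Y_i$. Well order the indices. Given an equivariant selection $c$ on a closed invariant set $A$, suppose that it has been extended to $A_i:=A\cup\bigcup_{j<i}Y_j$. By local finiteness $A_i$ is closed and $c$ is continuous on it. Hence $c$ extends from $A_i\cap Y_i$ to $Y_i$, and transfinite induction completes the proof.
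\end{proof}

Suppose that $G$ acts on $X$ properly in the sense of Palais, as is always the case for compact $G$. Let $x\in X$ have stabilizer $H$, which is then compact. By the slice theorem \cite[Sec. 2]{palais1961}, every neighborhood of $x$ contains a \emph{slice} at $x$. This is an $H$-invariant set $S\ni x$ such that $GS$ is open, and the natural map $G\times_HS\to GS$ is a homeomorphism. Restriction to $S$ identifies closed invariant sets and equivariant selections for $(GS,G)$ with those for $(S,H)$. Thus
\begin{equation}\label{eq:slice}
\text{if $S$ is $H$-soft, then $GS$ is $G$-soft.}
\end{equation}

\begin{prop}\label{prop:compact}
Let a compact Lie group $H$ act on a metrizable space $X$, and act isometrically on an admissible manifold $N$. Then $X$ is $H$-soft for every invariant family of cells $\U\subset X\times N$.
\end{prop}
\begin{proof}
Descending chains of closed subgroups of $H$ terminate. So we may assume that the proposition holds for all proper closed subgroups. Let $c$ be an equivariant selection on a closed invariant set $A$.

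The manifold $N^H$ is admissible, since its $3$-dimensional components are components of $N$. By Lemma \ref{lem:fixed}, the sets $U_x\cap N^H$ form a family of cells in $N^H$ over $X^H$. Furthermore, $c$ maps $A\cap X^H$ into $N^H$. So $c$ extends to $X^H$ by Proposition \ref{prop:selection}, and we may assume that $X^H\subset A$.

Next extend $c$ to a continuous map $\tilde c$ from an invariant neighborhood of $A$ to $N$. Let $\mu_x$ be the image of the Haar probability measure under $h\mapsto h^{-1}\tilde c(hx)$. Then $\mu_{hx}=h_*\mu_x$, and the support of $\mu_x$ shrinks to $c(a)$ as $x\to a\in A$. So the Riemannian center of mass of $\mu_x$ \cite{karcher} is well defined near $A$, and yields a continuous equivariant extension of $c$. Since $\U$ is open, this extension is a selection on some closed invariant neighborhood $F$ of $A$.

Points of $X\setminus X^H$ have proper stabilizers, and the orbit space of $X\setminus X^H$ is metrizable because $H$ is compact. So $X\setminus X^H$ is $H$-soft by the inductive hypothesis, \eqref{eq:slice}, and Lemma \ref{lem:glue}. Hence $c$ extends from $F\setminus X^H$ to $X\setminus X^H$. The resulting map is continuous on $X$, since $F$ is a neighborhood of $X^H$.
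\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $G$ is a Lie group which acts properly on $M$ \cite[Thms. I.4.7, VI.3.4]{KN}. It acts continuously on $\D(M)$ and preserves $d$. Given $D\in\D(M)$, fix $p\in\inte(D)$. By Lemma \ref{lem:open}, the domains with $p$ in their interior form a neighborhood $V$ of $D$. Any other domain has a neighborhood $V'$ whose members lie in a common compact set $K\subset M$. If $\rho(V)$ meets $V'$, then $\rho(p)\in K$, which confines $\rho$ to a compact subset of $G$. So the action on $\D(M)$ is proper in the sense of Palais. In particular its orbits are closed, and $d$ induces a metric on $\D(M)/G$.

Let $H$ be the stabilizer of $D$, pick $q\in M\setminus D$, and set $N:=M\setminus Hq$. Then $N$ is an $H$-invariant open neighborhood of $D$. It has no compact components, so it is admissible. Choose a slice $S$ at $D$ so small that its members lie in $N$. By Lemma \ref{lem:open} and Proposition \ref{prop:compact}, $S$ is $H$-soft for the family $\E(M)$. Thus $\D(M)$ is $G$-soft by \eqref{eq:slice} and Lemma \ref{lem:glue}.
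\end{proof}

\begin{note}
Theorem \ref{thm:main} also holds for the group of similarities of $\R^3$, as shown for $\R^2$ in \cite{BG2}. Indeed, the domains whose smallest enclosing ball is $B^3$ form a global slice for that group, with $H=O(3)$, and Proposition \ref{prop:compact} applies to it.
\end{note}

\begin{note}
In Theorem \ref{thm:main} one may replace $d$ by the coarser metric $d_H(D_1,D_2)+d_H(\partial D_1,\partial D_2)$, where $d_H$ is the Hausdorff distance. The proof is the same once we know that $\E(M)$ is still open. This holds because a small ball about $p\in\inte(D)$ meets every nearby domain and misses its boundary. By contrast, $d_H(D_1,D_2)$ alone does not suffice even in the plane \cite[Sec. 3]{BG1}.
\end{note}

\section{Reflections}\label{sec:reflection}

Here we prove Theorem \ref{thm:reflection}. The idea is that a wild arc in $\R^3$ becomes tame in $\R^4$, while an equivariant center remains confined to $\R^3$. We regard $\R^2\subset\R^3\subset\R^m$ as coordinate subspaces, and let $O(m-3)$ act on the last $m-3$ coordinates. So $\S^1=\partial B^2$ is the equator of $B^3$.

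\begin{lem}\label{lem:fox}
There are disjoint arcs $A_\pm\subset B^3$ such that $\S^1$ is not null-homotopic in $B^3\setminus(A_+\cup A_-)$. The arc $A_\pm$ starts at the pole $(0,0,\pm1)$ with a radial segment, lies otherwise in $\inte(B^3)$, and is smooth except at its other end point $a_\pm$.
\end{lem}
\begin{proof}
Fox and Artin \cite[Ex. 1.1]{FA} constructed an arc $A\subset\S^3=\R^3\cup\{\infty\}$ whose complement is not simply connected, and which may be taken smooth except at its end points $a_\pm$. Since $\S^3\setminus\{a_+,a_-\}$ is simply connected, transversality shows that $\pi_1(\S^3\setminus A)$ is normally generated by a meridian of $A$. So meridians are essential. We may assume that $A$ meets a small round ball exactly in a diameter. An inversion and a similarity then carry the closure of the exterior of this ball onto $B^3$, and a meridian onto $\S^1$.
\end{proof}

\begin{lem}[Brown \cite{brown}, \v{C}ernavski\u{\i} \cite{cernavskii}, Kirby \cite{kirby}]\label{lem:kirby}
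If $m\geq4$, then a topological $(m-1)$-sphere in $\R^m$ which is locally flat outside a finite set is locally flat everywhere, and bounds a Jordan domain.
\end{lem}

These facts yield the main step:

\begin{lem}\label{lem:family}
For $m\geq4$ there is a continuous family of $O(m-3)$-invariant domains $D_z\in\D(\R^m)$, $z\in B^2$, which admits no continuous map $p\colon B^2\to\R^3$ with $p(z)\in\inte(D_z)$.
\end{lem}
\begin{proof}
Set $B:=B^m$. Let $T_\pm$ be disjoint closed tubular neighborhoods of $A_\pm\setminus\{a_\pm\}$ in $B\setminus\{a_+,a_-\}$, formed by round normal disks whose radii tend to zero at $a_\pm$. Near the pole we let $T_\pm$ be a thin cylinder, and we assume that $T_\pm$ meets $\partial B$ only in the cap cut out by this cylinder. Set
$$
D:=\overline{B\setminus(T_+\cup T_-)}.
$$
The lateral surface of $T_\pm$, together with $a_\pm$, is an $(m-1)$-disk. We obtain $\partial D$ from $\partial B$ by replacing the two caps with these disks. So $\partial D$ is a sphere which is locally flat away from $a_\pm$, and $D\in\D(\R^m)$ by Lemma \ref{lem:kirby}. Note that $D$ is $O(m-3)$-invariant, and $\inte(D)$ misses $A_\pm$.

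For $z\in\inte(B^2)$ let $g_z$ be the M\"obius transformation of $B$ which translates $z$ to $o$ along a diameter. It commutes with $O(m-3)$, preserves $B^3$, and has inverse $g_{-z}$. We have \cite[Chap. II]{ahlfors}
\begin{equation}\label{eq:mobius}
|g_z(x)-g_z(y)|=\frac{(1-|z|^2)\,|x-y|}{[x,z]\,[y,z]},
\end{equation}
where $[x,z]^2:=1-2\langle x,z\rangle+|x|^2|z|^2$. Note that $[x,z]\geq|x-z|$ and $[x,z]\geq1-|x|$. Define $D_z:=g_z(D)$ for $|z|<1$, and $D_z:=B$ for $|z|=1$.

Continuity of $D_z$ needs to be checked only at points $z_0\in\S^1$. Let $Q$ be a small closed ball about $z_0$ which misses $\overline{T_\pm}$. By Lemma \ref{lem:kirby}, $B':=\overline{B\setminus Q}$ and $D':=\overline{D\setminus Q}$ are Jordan domains. The boundary of each is the union of the disk $P:=B\cap\partial Q$ with a complementary disk. So, by coning twice, the identity of $P$ extends to a homeomorphism $B'\to D'$. Extending by the identity on $B\cap Q$, we obtain a parametrization $h\colon B\to D$. Now $g_z\circ h\circ g_z^{-1}$ parametrizes $D_z$, is the identity outside $g_z(B')$, and maps $g_z(B')$ into itself. Hence $d(D_z,B)\leq\operatorname{diam}(g_z(B'))$, which tends to zero as $z\to z_0$ by \eqref{eq:mobius}.

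Suppose that $p$ exists. Then $p(B^2)$ is a compact subset of $\inte(B)$. For $|z|<1$ set $F(z):=g_{-z}(p(z))$, which lies in $\inte(D)\cap\R^3$. Since $z=g_{-z}(o)$, \eqref{eq:mobius} gives
$$
|F(z)-z|\leq\frac{1-|z|^2}{1-|p(z)|}\longrightarrow0\qquad\text{as }|z|\to1.
$$
So $F$ extends to a continuous map $B^2\to B^3\setminus(A_+\cup A_-)$ which is the identity on $\S^1$. This contradicts Lemma \ref{lem:fox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflection}]
Let $\rho\in G$ be the given isometry, and $q$ be a point in a component of its fixed point set of dimension $j\geq3$. Since $M$ is connected and $\rho$ is not the identity, $j<n$. Set $m:=n-j+3\geq4$. We may identify $T_qM$ with $\R^{j-3}\times\R^m$ so that $d\rho_q$ acts trivially on the first factor, and on the second by an element of $O(m-3)$ whose fixed subspace is $\R^3$. For small $\epsilon>0$, the sets $\exp_q(\epsilon(B^{j-3}\times D_z))$ form a continuous family of $\rho$-invariant Jordan domains. An equivariant center would assign to each of them an interior point fixed by $\rho$. Projecting to $\R^m$ and rescaling gives a map $p$ which is ruled out by Lemma \ref{lem:family}.
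\end{proof}

\section{Domains Without a Center}\label{sec:none}

Here we prove Theorem \ref{thm:none}, using star-shaped domains which are pinched at the origin. A nonempty compact set $E\subset\S^m$ is \emph{cellular} if each of its neighborhoods contains a closed topological $m$-ball with $E$ in its interior. It is \emph{cell-like} if it is null-homotopic in each of its neighborhoods. The latter property depends only on the homeomorphism type of $E$ \cite[Sec. 3.2]{DV}. For a continuous function $r\colon\S^m\to[0,\infty)$ set
$$
D_r:=\big\{\,t\,r(q)\,q\mid 0\leq t\leq1,\;q\in\S^m\big\}\subset\R^{m+1}.
$$

\begin{lem}\label{lem:star}
If $r^{-1}(0)$ is cellular, then $D_r$ is a Jordan domain with $o\in\partial D_r$. For any two such functions, $d(D_r,D_{r'})\leq\max|r-r'|$.
\end{lem}
\begin{proof}
Set $E:=r^{-1}(0)$, and define $g\colon B^{m+1}\to D_r$ by $g(tq):=t\,r(q)\,q$. The only fiber of $g$ with more than one point is the cone $\widehat E:=\{tq\mid 0\leq t\leq 1,\ q\in E\}$. We claim that $g$ is a uniform limit of homeomorphisms onto $D_r$. By Bing's shrinking criterion \cite[Sec. 5]{daverman}, it suffices to find, for every $\epsilon>0$, a homeomorphism $h$ of $B^{m+1}$ such that $|g\circ h-g|<2\epsilon$ and $\operatorname{diam}(h(\widehat E))<\epsilon$.

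Let $W:=\{|g|<\epsilon\}$, which is open in $B^{m+1}$. Choose a closed topological ball $V\subset\S^m$ with $E\subset\inte(V)$ and $r<\epsilon$ on $V$. Then the cone over $V$ lies in $W$. Fix $v\in\inte(V)$. Pushing along the segment $ov$ towards $v$, we obtain a homeomorphism $\ell$ of $B^{m+1}$ which is the identity outside $W$, and carries $ov$ to a set of diameter less than $\epsilon$. Next let $k$ be a homeomorphism of $\S^m$ which is the identity outside $V$, and compresses $E$ into a small neighborhood of $v$. Set $h(tq):=\ell(t\,k(q))$. If the neighborhood is small enough, then $\operatorname{diam}(h(\widehat E))<\epsilon$. Since $h$ is the identity outside $W$, it preserves $W$, and so $|g\circ h-g|<2\epsilon$. This proves the claim.

Thus $D_r$ is a Jordan domain with parametrizations arbitrarily close to $g$, which yields the estimate for $d$. Finally, a ray from $o$ through a point of $E$ meets $D_r$ only at $o$.
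\end{proof}

So a center of $D_r$ determines a direction which avoids $r^{-1}(0)$. We now show that cellular sets cannot be avoided continuously. We need the following three facts.
\begin{enumerate}
\item[(i)] There is a surjective map $\phi\colon Z\to X$ of compact metric spaces, with cell-like fibers, such that $\dim(Z)\leq2$ and $\dim(X)=\infty$. Indeed, Dydak and Walsh \cite{DW} found an infinite dimensional compactum of integral cohomological dimension $2$, and any such space is a cell-like image of a $2$-dimensional compactum by the Edwards--Walsh theorem \cite{walsh}.
\item[(ii)] Every map from a compact metric space of dimension at most $2$ to $\R^5$ can be approximated by embeddings into the set of points with at most two rational coordinates \cite[Chap. V]{HW}.
\item[(iii)] A cell-like set $E\subset\S^5$ is cellular provided that for each neighborhood $U$ of $E$ there is a neighborhood $V$ such that all loops in $V\setminus E$ contract in $U\setminus E$. This is McMillan's criterion \cite{mcmillan}, \cite[Thm. 3.2.3]{DV}.
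\end{enumerate}

\begin{lem}\label{lem:avoid}
There are a compact metric space $Y$ and a closed set $\mathcal Z\subset Y\times\S^5$, with cellular fibers $Z_y$, such that no continuous map $q\colon Y\to\S^5$ satisfies $q(y)\notin Z_y$ for all $y\in Y$.
\end{lem}
\begin{proof}
Let $\phi\colon Z\to X$ be as in (i). Since $\dim(X)>5$, some map $\alpha$ from a closed subset of $X$ to $\S^5$ has no extension over $X$. By the homotopy extension theorem, $\alpha$ is not null-homotopic \cite[Chap. VI]{HW}. After restricting $\phi$ to the preimage of that subset, we may assume that $\alpha$ is defined on all of $X$.

Since $\dim(Z)<5$, we may approximate $\alpha\circ\phi$ by a map which misses a point of $\S^5$. Identify the complement of that point with $\R^5$. By (ii) we obtain an embedding $e\colon Z\to\R^5\subset\S^5$, whose values have at most two rational coordinates, so close to $\alpha\circ\phi$ that
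$$
E_x:=e\big(\phi^{-1}(x)\big)
$$
lies in the closed hemisphere $H_x$ centered at $\alpha(x)$, for all $x\in X$.

We check that $E_x$ is cellular. Given an open neighborhood $U\subset\R^5$ of $E_x$, there is a neighborhood $V$ which contracts in $U$, since $E_x$ is cell-like. So any loop $\gamma$ in $V\setminus E_x$ spans a singular disk in $U$. Push this disk into the $2$-skeleton of a cubical grid with rational vertices, keeping each point within a cube. If the grid is fine enough, then the deformation stays in $U$, and the track of $\gamma$ misses $E_x$. Points of the $2$-skeleton have at least three rational coordinates, and so do not belong to $E_x$. Thus $\gamma$ contracts in $U\setminus E_x$, and (iii) applies.

Let $C\neq\S^5$ be a closed spherical cap which contains $e(Z)$. Set $Y:=X\times[0,1]$, and
$$
Z_{(x,0)}:=H_x,\qquad Z_{(x,t)}:=E_x\;\;\text{for }0<t<1,\qquad Z_{(x,1)}:=C.
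$$
All these sets are cellular. Since $E_x\subset H_x\cap C$, the set $\mathcal Z$ with these fibers is the union of the compact sets $\{(\phi(z),t,e(z))\}$, $\{(x,0,u)\mid u\in H_x\}$, and $X\times\{1\}\times C$. So it is closed. Suppose that $q$ exists. Then $\langle q(x,0),\alpha(x)\rangle<0$, so $q(\cdot,0)$ is homotopic to $-\alpha$. On the other hand $q(\cdot,1)$ misses $C$, so it is null-homotopic. Hence $\alpha$ is null-homotopic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
With $Y$ and $\mathcal Z$ as in Lemma \ref{lem:avoid}, define $r_y\colon\S^5\to[0,\infty)$ by $r_y(u):=\dist((y,u),\mathcal Z)$, using a product metric. Then $r_y^{-1}(0)=Z_y$, and $\max|r_y-r_{y'}|\leq\dist(y,y')$. By Lemma \ref{lem:star}, $y\mapsto D_{r_y}$ is a continuous map $Y\to\D(\R^6)$. Transfer the domains $D_{r_y}\times B^{n-6}$ to $M$ by a chart $\R^n\to M$. A center on $\D(M)$ would then yield a continuous map $p\colon Y\to\R^6$ with $p(y)\in\inte(D_{r_y})$. Since $o\in\partial D_{r_y}$, we have $p(y)\neq o$. So $q(y):=p(y)/|p(y)|$ is defined, and $r_y(q(y))\geq|p(y)|>0$. Thus $q(y)\notin Z_y$, which contradicts Lemma \ref{lem:avoid}.
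\end{proof}

\begin{note}
The proof shows that centers fail to exist already on a compact subset of $\D(M)$. Such a subset must be infinite dimensional, by Lemma \ref{lem:open} and Uspenskij's theorem \cite{uspenskij}. It also follows that the projection $\E(M)\to\D(M)$ is not a locally trivial bundle for $n\geq6$, since otherwise it would have a section \cite[Thm. 9]{palais1966}. So the method of \cite{BG2} cannot be carried out in these dimensions.
\end{note}

\section{Smooth Disks}\label{sec:smooth}

Here we prove Theorems \ref{thm:smooth} and \ref{thm:met}. It was observed in \cite{BG1} that an involution of a $4$-disk may have a noncontractible fixed point set. To turn this into an obstruction we add a second involution, and use a homology sphere which cannot be reversed. Let $Y$ be the Brieskorn sphere $\Sigma(2,5,7)$. Akbulut and Kirby \cite{AK} showed that $Y$ bounds a Mazur manifold $V$, which is a compact contractible smooth $4$-manifold such that $V\times[0,1]$ is diffeomorphic to $B^5$ \cite{mazur}. In particular the double of $V$ is $\S^4$, and so $V$ embeds in $\R^4$. The next fact is well known, cf. \cite{NR}.

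\begin{lem}\label{lem:chiral}
No map $Y\to Y$ has degree $-1$.
\end{lem}
\begin{proof}
The manifold $Y$ is aspherical. Its fundamental group $\pi$ has center $\Z$, and $\Delta:=\pi/\Z$ is the $(2,5,7)$ triangle group. A map of degree $\pm1$ is surjective on $\pi$. Since $\pi$ is finitely generated and residually finite, the map induces an automorphism. This automorphism acts on $H^1(\Z;\Q)$ by a sign $\epsilon$. In the spectral sequence of the extension, the transgression $H^1(\Z;\Q)\to H^2(\Delta;\Q)\simeq\Q$ is an isomorphism, because $H^1(Y;\Q)=0$. So the automorphism acts on $H^2(\Delta;\Q)$ by $\epsilon$ as well. Hence it acts on $H^3(Y;\Q)\simeq H^2(\Delta;\Q)\otimes H^1(\Z;\Q)$ by $\epsilon^2=1$.
\end{proof}

Let $\sigma$ and $\tau$ be the reflections of $\R^n$, $n\geq5$, which change the signs of $x_1$ and $x_5$ respectively. Let $\Gamma$ be the group of order $4$ which they generate, and $\Gamma_y$ be the stabilizer of a point $y$.

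\begin{lem}\label{lem:sphere}
There are a smooth $\Gamma$-invariant hypersurface $\Sigma\subset\R^5$, diffeomorphic to $\S^4$, and a compact set $Y_0\subsetneq\Sigma$ with the following property. If $f\colon Y_0\to\Sigma$ is continuous, and $f(y)$ is fixed by $\Gamma_y$ for all $y\in Y_0$, then $f$ has a fixed point.
\end{lem}
\begin{proof}
Place $V$ in the half-space $x_1>0$ of $\R^4$. Join $V$ to $\sigma(V)$ by a thin tube about a shortest segment between them, to form a smooth $\sigma$-invariant boundary connected sum $W\subset\R^4$. Then $Y_0:=\partial W\cap\{x_1\geq0\}$ is a copy of $Y$ with an open ball removed, and $\partial Y_0=\partial W\cap\{x_1=0\}$ is a $2$-sphere. Write $W=\{\psi\geq0\}$, where $\psi\colon\R^4\to\R$ is smooth, $\sigma$-invariant, and has $0$ as a regular value. Set
$$
\Sigma:=\big\{(x,x_5)\in\R^4\times\R\mid x_5^2=\psi(x)\big\}.
$$
This is the double of $W$, i.e., the connected sum of two copies of the double of $V$. So it is diffeomorphic to $\S^4$. Furthermore $\Sigma^\tau=\partial W=Y_0\cup\sigma(Y_0)$, and $\Sigma^\Gamma=\partial Y_0$.

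Now $f$ maps $Y_0$ into $\partial W$, and $\partial Y_0$ into itself. Composing $f$ with the fold $x_1\mapsto|x_1|$ gives a map of the pair $(Y_0,\partial Y_0)$ to itself, which agrees with $f$ on $\partial Y_0$. If $f$ has no fixed point, then it has degree $-1$ on this $2$-sphere, and so the map of pairs has degree $-1$. Coning off the boundary, we obtain a map $Y\to Y$ of degree $-1$, which contradicts Lemma \ref{lem:chiral}.
\end{proof}

\begin{lem}\label{lem:disks}
For each $k\geq4$ there is a $\C^\infty$-continuous family of smooth embeddings $\phi_y\colon B^k\to\R^{\max\{k,5\}}$, $y\in Y_0$, whose images $D_y$ are $\Gamma_y$-invariant, such that no continuous choice of points $p(y)\in D_y$ has $p(y)$ fixed by $\Gamma_y$ for all $y\in Y_0$.
\end{lem}
\begin{proof}
Let $3\epsilon$ be the injectivity radius of $\Sigma$. For $y\in\Sigma$ let $C_y\subset\Sigma$ be the complement of the open geodesic ball of radius $\epsilon$ about $y$. By the disk theorem, $C_y$ is diffeomorphic to $B^4$. If $k=4$ set $D_y:=C_y$. If $k\geq5$, choose a smooth nondecreasing function $\theta$ on $[0,\infty)$ which equals $-1$ near $0$, equals $1$ on $[2\epsilon,\infty)$, and satisfies $\theta(\epsilon)=0<\theta'(\epsilon)$. For small $\delta>0$ set
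$$
D_y:=\big\{q+v\in\R^k\mid q\in\Sigma,\;v\perp T_q\Sigma,\;|v|^2\leq\delta\,\theta\big(\dist_\Sigma(q,y)\big)\big\}.
$$
The normal bundle of $\Sigma$ in $\R^k$ is trivial. Furthermore $\theta(\dist_\Sigma(\cdot,y))$ is positive inside $C_y$, and vanishes to first order along $\partial C_y$. So rescaling $v$ yields a diffeomorphism $D_y\to B^k$.

In either case $D_y$ is $\Gamma_y$-invariant. By Ehresmann's theorem the disks $D_y$ form a smooth fiber bundle over $\Sigma$. It is trivial over the complement of a point of $\Sigma\setminus Y_0$, which provides the embeddings $\phi_y$. The nearest point projection $\pi$ onto $\Sigma$ is $\Gamma$-equivariant, and maps $D_y$ to $C_y$, which does not contain $y$. So if $p$ existed, then $f:=\pi\circ p$ would contradict Lemma \ref{lem:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For $k\leq3$ or $k=n=4$ see \cite[Cors. 1.3, 1.5]{BG1}. Otherwise $k\geq4$ and $n\geq\max\{k,5\}$. If $c$ were a $\Gamma$-equivariant center on $\D^k_{\C^1}(\R^n)$, then $p(y):=c(D_y)$ would contradict Lemma \ref{lem:disks}.
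\end{proof}

For the positive part of Theorem \ref{thm:met} we use the relative form of \cite[Cor. 1.3]{BG1}. It states that, for $k\leq3$, every $O(N)$-equivariant center on a closed invariant subset of $\D^k_{\C^1}(\R^N)$ extends equivariantly to the whole space.

\begin{lem}\label{lem:stable}
For $k\leq3$ there are $O(N)$-equivariant centers $c_N$ on $\D^k_{\C^1}(\R^N)$, $N\geq k$, such that $c_{N+1}=c_N$ on disks in $\R^N$.
\end{lem}
\begin{proof}
Choose $c_k$ by the result just quoted, and suppose that $c_N$ is given. The disks $\rho(D)$, where $\rho\in O(N+1)$ and $D\subset\R^N$, form a closed invariant set $A$. Put $c_{N+1}(\rho(D)):=\rho(c_N(D))$. This is well defined, since an orthogonal map which carries one disk of $\R^N$ to another agrees on its linear span with an element of $O(N)$. It is continuous on $A$ since $O(N+1)$ is compact. Now extend it to $\D^k_{\C^1}(\R^{N+1})$.
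\end{proof}

Thus every $\C^1$ disk $D$ of dimension $k\leq3$ in a finite dimensional inner product space has a center $c_\infty(D)$, which is natural under linear isometric embeddings. It remains to embed $(B^n,g)$ in such a space without making any choices. We do this by means of eigenfunctions, following the idea of B\'erard, Besson, and Gallot \cite{BBG}.

\begin{proof}[Proof of Theorem \ref{thm:met}]
First let $n\geq4$, and suppose that $c$ exists. Take $\phi_y$ as in Lemma \ref{lem:disks}, with $k=n$, and let $g_y$ be the pullback of the Euclidean metric by $\phi_y$. For $\rho\in\Gamma_y$, the map $\phi_y^{-1}\circ\rho\circ\phi_y$ is an isometry of $g_y$. So $p(y):=\phi_y(c(g_y))$ is fixed by $\Gamma_y$, which is impossible.

Now let $n\leq3$. For $g\in\Met(B^n)$ let $\Delta_g$ be the positive Laplacian with the boundary condition $\partial_\nu u+u=0$, where $\nu$ is the outward unit normal. Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be its eigenvalues, with orthonormal eigenfunctions $u_i$. For $s\in\R$ define $\Phi_{g,s}\colon B^n\to L^2(g)$, and its lower Lipschitz constant, by
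$$
\Phi_{g,s}(x):=\sum_{\lambda_i<s}(s-\lambda_i)\,u_i(x)\,u_i,\qquad
e(g,s):=\inf_{x\neq x'}\frac{\|\Phi_{g,s}(x)-\Phi_{g,s}(x')\|}{\dist_g(x,x')}.
$$
The map $\Phi_{g,s}$ has finite dimensional range, and does not depend on the choice of $u_i$. It is an embedding if and only if $e(g,s)>0$.

We claim that this holds for large $s$. If $w$ is smooth with compact support in $\inte(B^n)$, then the eigenfunction expansion of $\Delta_g^{-1}w$ converges in $\C^\infty$. Such functions $w$ are dense in $L^{n+1}$, and $\Delta_g^{-1}\colon L^{n+1}\to\C^1(B^n)$ is bounded. So the span of the $u_i$ is $\C^1$-dense among smooth functions which satisfy the boundary condition. Hence the $u_i$ separate points and tangent vectors of $B^n$. By compactness finitely many of them do so, which proves the claim.

Next fix $g_0$, and a number $\Lambda$ which is not an eigenvalue of $g_0$. By perturbation theory \cite{kato} and elliptic regularity, for $g$ near $g_0$ the span of $\{u_i\mid\lambda_i<\Lambda\}$ has an orthonormal basis $v^g=(v^g_1,\dots,v^g_N)$ which varies continuously in $\C^1$, and in which the matrix $L_g$ of $\Delta_g$ is continuous. For $s<\Lambda$, this basis identifies $\Phi_{g,s}$ with $(s-L_g)_+v^g\colon B^n\to\R^N$, where $t_+:=\max\{t,0\}$. The latter map is $\C^1$-continuous in $(g,s)$. In particular $e$ is continuous. Furthermore $e(g,s)=0$ for $s\leq\lambda_1$, and comparing coefficients gives
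$$
e(g,s')\geq\frac{s'-\lambda_1}{s-\lambda_1}\,e(g,s)\qquad\text{for }s'>s>\lambda_1.
$$
So the equation $e(g,s)=1$ has a unique solution $s(g)$, which depends continuously on $g$. Set $\Phi_g:=\Phi_{g,s(g)}$, and
$$
c(g):=\Phi_g^{-1}\Big(c_\infty\big(\Phi_g(B^n)\big)\Big)\in\inte(B^n).
$$
The description of $\Phi_g$ in the basis $v^g$ shows that $c$ is continuous. Finally, a diffeomorphism $f$ of $B^n$ induces a linear isometry $L^2(g)\to L^2(f^*g)$, which carries $\Phi_g\circ f$ to $\Phi_{f^*g}$. Since $c_\infty$ is natural, $c(f^*g)=f^{-1}(c(g))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlfors} L. V. Ahlfors, \emph{M\"obius transformations in several dimensions}, University of Minnesota, 1981.

\bibitem{AK} S. Akbulut and R. Kirby, \emph{Mazur manifolds}, Michigan Math. J. \textbf{26} (1979), 259--284.

\bibitem{BG1} I. Belegradek and M. Ghomi, \emph{Centers of disks in Riemannian manifolds}, Pacific J. Math. \textbf{304} (2020), no. 2. Numbering as in arXiv:1706.08135.

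\bibitem{BG2} I. Belegradek and M. Ghomi, \emph{Point selections from Jordan domains in Riemannian surfaces}, arXiv:2308.03697.

\bibitem{BBG} P. B\'erard, G. Besson, and S. Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. \textbf{4} (1994), 373--398.

\bibitem{bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BCS} N. Brodsky, A. Chigogidze, and E. V. Shchepin, \emph{Sections of Serre fibrations with low-dimensional fibers}, arXiv:math/0208192.

\bibitem{brown} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

\bibitem{cernavskii} A. V. \v{C}ernavski\u{\i}, \emph{Singular points of topological imbeddings of manifolds}, Dokl. Akad. Nauk SSSR \textbf{167} (1966), 528--530.

\bibitem{daverman} R. J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

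\bibitem{DV} R. J. Daverman and G. A. Venema, \emph{Embeddings in manifolds}, Amer. Math. Soc., 2009.

\bibitem{dold} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.

\bibitem{dranishnikov} A. N. Dranishnikov, \emph{On a problem of P. S. Aleksandrov}, Mat. Sb. \textbf{135} (1988), 551--557.

\bibitem{DFW} A. N. Dranishnikov, S. C. Ferry, and S. Weinberger, \emph{Large Riemannian manifolds which are flexible}, Ann. of Math. \textbf{157} (2003), 919--938.

\bibitem{DW} J. Dydak and J. J. Walsh, \emph{Infinite-dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology \textbf{32} (1993), 93--104.

\bibitem{FA} R. H. Fox and E. Artin, \emph{Some wild cells and spheres in three-dimensional space}, Ann. of Math. \textbf{49} (1948), 979--990.

\bibitem{hempel} J. Hempel, \emph{$3$-Manifolds}, Princeton University Press, 1976.

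\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{karcher} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{kirby} R. C. Kirby, \emph{On the set of non-locally flat points of a submanifold of codimension one}, Ann. of Math. \textbf{88} (1968), 281--290.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.

\bibitem{KW} G. Kozlowski and J. J. Walsh, \emph{Cell-like mappings on $3$-manifolds}, Topology \textbf{22} (1983), 147--151.

\bibitem{KS} S. Kwasik and R. Schultz, \emph{Icosahedral group actions on $\R^3$}, Invent. Math. \textbf{108} (1992), 385--402.

\bibitem{mazur} B. Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.

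\bibitem{mcmillan} D. R. McMillan, Jr., \emph{A criterion for cellularity in a manifold}, Ann. of Math. \textbf{79} (1964), 327--337.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{Group actions on $\R^3$}, The Smith conjecture, Academic Press, 1984, 167--179.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{NR} W. D. Neumann and F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Lecture Notes in Math. \textbf{664}, Springer, 1978, 163--196.

\bibitem{palais1961} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. \textbf{73} (1961), 295--323.

\bibitem{palais1966} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{uspenskij} V. V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. \textbf{85} (1998), 351--374.

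\bibitem{walsh} J. J. Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, Lecture Notes in Math. \textbf{870}, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
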